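\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Pz}{\mathcal{P}_\zeta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Trans-Planckian problem in Tachyacoustic Cosmology for arbitrary background evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tachyacoustic cosmology replaces inflation with a superluminal sound speed $c_S$. Its power-law realizations are known to require super-Planckian scales. We study arbitrary histories $\epsilon(t)$ and $c_S(t)$. We first show that the known obstruction does not extend as it stands: in linear theory, a radiation-dominated model with one brief spike in $c_S$ gives the observed amplitude and tilt at sub-Planckian scales. We then prove a bound that holds for every history. If the curvature spectrum is at least $A$ on a band $k_1\le k\le k_2$ with $k_2\ge100k_1$, then after freeze-out either the rms fractional pressure perturbation reaches $\epsilon\sqrt{A}\,(k_2/k_1)^2/10$, or the acoustic frequency of the mode $k_2$ reaches $\epsilon AM_P^2a/k_2$. A decelerating single-field model which produces the observed power law from the vacuum is therefore nonlinear or trans-Planckian, unless the mean value of $\epsilon$ before nucleosynthesis is below $1.1$. We also obtain a bound for thermal initial states.
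\end{abstract}

\maketitle

\section{Introduction}

The standard explanation of the primordial curvature perturbation is inflation \cite{Guth}, but the data do not single it out. In an expanding universe governed by General Relativity, the analyses of Refs.~\cite{GKM,GK} leave three other options: violating the Null Energy Condition, invoking quantum gravity, or letting sound travel faster than light. The last option \cite{APL,Magueijo} was realized in k-essence by Bessada et al.~\cite{Bessada}, who named it \textit{tachyacoustic cosmology}.

The measured amplitude of the spectrum puts these models under strain. Joyce and Khoury \cite{JK} took the flow parameters $\epsilon$ and $s$ to be constant, and showed that weak coupling and a sub-Planckian Hubble rate limit the range of scale-invariant modes. They expected similar limits in more general models. Lin and Kinney \cite{LK} showed, again for constant $\epsilon$ and $s$, that the horizon problem cannot be solved without a super-Planckian density or pressure, and they left time-dependent $\epsilon$ and $s$ open. Both arguments read off the amplitude at horizon crossing. This is not legitimate in general, because the curvature perturbation can grow after crossing \cite{Leach}.

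In this paper we treat arbitrary $\epsilon(t)$ and $c_S(t)$. We assume no monotonicity, no attractor behavior and no horizon-crossing approximation, and we use the spectrum only on a finite band. We find that growth after crossing does evade the bound of Ref.~\cite{LK}. However, if the growth acts on a wide band, it must occur so abruptly that the pressure perturbation becomes nonlinear. Our main tool is the classical spectral theory of an inhomogeneous string \cite{KK}. Related analyticity methods have been used to reconstruct inflationary backgrounds from the spectrum \cite{HHJ,MH} and to bound graviton production \cite{AS}.

Section~\ref{sec2} sets up the mode equation. Section~\ref{sec3} gives the counterexample, the general bound and its consequences. Thermal states are treated in Sec.~\ref{sec4}, and Sec.~\ref{sec5} concludes.

\section{Tachyacoustic Cosmology}\label{sec2}

Consider a Lagrangian $\mathcal L(X,\phi)$, with $X=\frac12 g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi$, in a flat expanding universe. We require only that $\epsilon=-\dot H/H^2$ and $c_S$ be positive and continuous for $t_i\le t\le t_f$. Any such history can be realized \cite{Bean,Cheung}. For example, $\phi=t$ is a solution of
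\begin{multline}\label{Lag}
\mathcal L=-M_P^2(3H^2+2\dot H)\\
-M_P^2\dot H\left[(2X-1)+\tfrac14(c_S^{-2}-1)(2X-1)^2\right],
\end{multline}
where $H$, $\dot H$ and $c_S$ are evaluated at $t=\phi$, and $M_P$ is the reduced Planck mass. The curvature perturbation has the action \cite{GM}
\begin{equation}
S_2=M_P^2\int dt\,d^3x\;a^3\epsilon\left[\frac{\dot\zeta^2}{c_S^2}-\frac{(\nabla\zeta)^2}{a^2}\right].
\end{equation}
We take $t_f$ late enough that $\zeta$ has reached its observed value. In the vacuum, $\Pz(k)=k^3|\zeta_k(t_f)|^2/2\pi^2$.

The power-law models of Ref.~\cite{Bessada} have $H\propto a^{-\epsilon}$ and $c_S\propto a^s$. In terms of $dy=c_S\,dt/a$ and $q^2=2a^2\epsilon/c_S$ \cite{KP}, they have $q^2\propto|y|^{1-2\nu}$ and the Bunch-Davies modes
\begin{equation}\label{BD}
\zeta_k\propto|y|^\nu H^{(1)}_\nu(k|y|),\qquad \nu=\frac{3-2s-\epsilon}{2(1-\epsilon-s)},
\end{equation}
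so that $\Pz\propto k^{3-2\nu}$.

For a general history it is better to use a time variable which does not involve $c_S$. Define
\begin{equation}
\chi=2M_P^2\left[\frac{a_i}{H_i}+\int_{t_i}^t a\epsilon\,dt\right],\qquad
\mu=\left(\frac{c_S}{2M_P^2a^2\epsilon}\right)^2 .
\end{equation}
Let $\Pi=2M_P^2a^3\epsilon\dot\zeta/c_S^2$ be the canonical momentum, and let a prime denote $d/d\chi$. The mode equation is then that of a string of density $\mu$,
\begin{equation}\label{mode}
\zeta'=\mu\Pi,\qquad \Pi'=-\lambda\zeta,\qquad \lambda=k^2 .
\end{equation}
Since $\epsilon\,dt=d(1/H)$ and $a$ increases, $\chi\le2M_P^2a/H$. Hence
\begin{equation}\label{clock}
\dot\chi=2M_P^2a\epsilon\ \ge\ \epsilon H\chi .
\end{equation}

We consider a band $k_1\le k\le k_2$ and write
\begin{equation}
R=\frac{k_2}{k_1},\qquad \Lambda=k_2^2,\qquad \omega_2=\frac{c_Sk_2}{a}=k_2\dot\chi\sqrt\mu .
\end{equation}
Until Sec.~\ref{sec4}, the modes start in the ground state at $t_i$:
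\begin{equation}\label{ic}
\zeta_k=(2kZ)^{-1/2},\qquad \Pi_k=-ikZ\zeta_k,\qquad Z=\mu_i^{-1/2}.
\end{equation}
The Bunch-Davies modes are recovered when the initial frequency is large. Solving the horizon problem means that the band starts inside the acoustic horizon, which we express as
\begin{equation}\label{hor}
c_{S,i}k_1\ge\epsilon_ia_iH_i,\qquad\text{i.e.}\qquad Z\le k_1\chi_i .
\end{equation}
The factor $\epsilon_i$ compares the frequency with the rate at which $H$ changes. For comparison, the scale-invariant power-law models have $k|y|=1$ when $c_Sk=(1+\epsilon)aH$.

We also need an exact definition of freeze-out. Let $\psi(\chi,\lambda)$ solve Eq.~(\ref{mode}) with $\psi=0$ and $\Pi_\psi=-1$ at $\chi_f$. Let $\chi_a=\chi(t_a)$ be the last zero of $\psi(\chi,\Lambda)$ before $\chi_f$.\footnote{\label{ext}If there is no such zero, continue $\mu$ to $\chi<\chi_i$ with the constant value $\mu_i$, and assign the time $t_i$ to all of these points. There the modes (\ref{ic}) are plane waves with constant $|\Pi|$, and $\chi_a\ge\chi_i-\pi Z/k_2\ge0.96\chi_i$ for $R\ge100$. The inequalities (\ref{clock}) and (\ref{Yneg}) still hold, so the derivation is unchanged.} After $t_a$, no mode in the band has more than half an oscillation left. In the scale-invariant power-law models, $t_a$ corresponds to $k_2|y|\simeq4.49$.

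Lastly, we need a measure of nonlinearity. On slices of uniform $\phi$ the lapse is $1+\dot\zeta/H$ \cite{Cheung}, so
\begin{equation}\label{dp}
\frac{\delta p}{\rho+p}=\frac{\delta X}{2X}=-\frac{\dot\zeta}{H},\qquad
\frac{\delta\mathcal L_X}{\mathcal L_X}=(1-c_S^{-2})\frac{\dot\zeta}{H}.
\end{equation}
The contribution of the band to the variance of $\dot\zeta/H$ is
\begin{equation}\label{Dp}
\Delta_p^2(t)=\int_{k_1}^{k_2}\frac{dk}{k}\,\Pz(k)\left|\frac{\dot\zeta_k(t)}{H\zeta_k(t_f)}\right|^2 .
\end{equation}
When $c_S\gg1$ and $\Delta_p\ge1$, the fluctuations change the coefficient $\mathcal L_X$ of their own gradient energy by order unity, and the linearized lapse is negative in a sizable fraction of space. We therefore call a model \textit{perturbative} if $\Delta_p<1$ for $t_a\le t\le t_f$. Earlier times are left out so that vacuum oscillations deep inside the horizon do not count. The condition is mild: the scale-invariant power-law models have $\Delta_p(t_a)\simeq10(1+\epsilon)\Pz^{1/2}$.

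\section{Super-Planckian scales and nonlinearity in Tachyacoustic Cosmology}\label{sec3}

We begin with radiation domination, where a simple model evades the power-law bound. We then prove the general bound and apply it.

In numerical estimates we use $\Pz=2.1\times10^{-9}(k/0.05\,{\rm Mpc}^{-1})^{n_s-1}$ with $n_s=0.965$ \cite{Planck}, and
\begin{equation}\label{band}
k_1=2\times10^{-4}\,{\rm Mpc}^{-1},\qquad k_2=0.2\,{\rm Mpc}^{-1}.
\end{equation}
As in Ref.~\cite{LK}, the standard thermal history must begin by a temperature of $4$ MeV, ahead of Big Bang nucleosynthesis (BBN). At that temperature
\begin{equation}\label{BBN}
H_{BBN}\simeq3\times10^{-42}M_P,\qquad \frac{a_{BBN}}{k_2}\simeq\frac{8\times10^{46}}{M_P}.
\end{equation}

\subsection{A radiation-dominated counterexample}\label{spike}

Take the power-law solution (\ref{BD}) with $\epsilon=2$ and
\begin{equation}
s=-\frac{9-n_s}{6-n_s}\simeq-1.596,\qquad \nu=\frac{8-n_s}{2}.
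\end{equation}
Its spectrum is very red, $\mathcal P_0\propto k^{n_s-5}$, with amplitude
\begin{equation}
\mathcal P_0=\frac{2^{2\nu-5}\Gamma(\nu)^2|1+s|}{\pi^3}\frac{kH}{aM_P^2}\simeq0.9\,\frac{kH}{aM_P^2}
\end{equation}
evaluated at $k|y|=1$. Measure $\chi$ from $a=0$, so that $\chi=4M_P^2a/3H$. The small-argument form of the Hankel function gives
\begin{equation}
\Pi_k=-k^2\chi\,\zeta_k\left[1+O(k^2y^2)\right].
\end{equation}

At a time $\chi_s$ when $k_2|y|\ll1$, add a smooth spike to $c_S$ while leaving $H(t)$ unchanged. Let the spike have width $\delta\chi\ll\chi_s$ and weight $W_s=\int\mu\,d\chi$, with $\eta=k_2^2W_s\delta\chi\ll1$. Solve Eq.~(\ref{mode}) across the spike by iteration. Each further order costs a factor of at most $\eta$, so
\begin{equation}
\zeta_{\rm out}=\zeta_{\rm in}[1+O(\eta)]+W_s\Pi_{\rm in}[1+O(\eta)],
\end{equation}
and $\Pi_{\rm out}\simeq\Pi_{\rm in}$. Afterwards $\zeta$ changes only by a fraction $O(k^2y^2)$. If $\gamma\equiv k_1^2\chi_sW_s\gg1$, the final spectrum is
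\begin{equation}
\Pz(k)\simeq\gamma^2\left(\frac{k}{k_1}\right)^4\mathcal P_0(k)\ \propto\ k^{n_s-1},
\end{equation}
with fractional errors of order $\eta$, $k^2y^2$ and $1/\gamma$. This is the $k^4$ growth familiar from non-attractor inflation \cite{Leach,BCP}, here acting on a red spectrum.

For $\epsilon=2$, Eq.~(\ref{BBN}) gives $aH/k_1\simeq1.4\times10^{29}(H/M_P)^{1/2}$. Let the phase begin at $H_i=10^{-8}M_P$, and let $k_1|y|=1$ at $H=10^{-12}M_P$. Then $c_{S,i}k_1\simeq9a_iH_i$, so the horizon problem is solved, and the initial value of $\omega_2$ is $10^{-4}M_P$. Since $\mathcal P_0(k_1)\simeq7\times10^{-48}$, the observed amplitude requires $\gamma\simeq2\times10^{19}$.

Place the spike at $H=10^{-38}M_P$, where $k_2|y|\simeq2\times10^{-5}$, and take $\eta=10^{-3}$. The spike lasts
\begin{equation}
\delta t=\frac{\eta}{3H\gamma R^2}\simeq\frac{2\times10^9}{M_P},
\end{equation}
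and during it $\omega_2\sim\sqrt\eta/\delta t\sim10^{-11}M_P$. The sound speed then falls to unity at $H\simeq2\times10^{-41}M_P$, and the field can decay in time for BBN.

This model has the observed spectrum. Its Hubble rate, its pressure, the frequencies in the band and the rate of the spike are all far below the Planck scale, and its acoustic horizon is always far longer than the Planck length. Sub-Planckian scales alone therefore cannot exclude general tachyacoustic models. The model is nevertheless unphysical, because $\zeta$ acquires its final value within the time $\delta t$:
\begin{equation}\label{Dspike}
\Delta_p\sim\frac{3\gamma R^2}{\eta}\left(\int\Pz\,d\ln k\right)^{1/2}\sim10^{25}.
\end{equation}
A more careful design could reduce $\gamma/\eta$. We now show that the factor $R^2$ cannot be removed.

\subsection{The general bound}

\textbf{Theorem.} \textit{Let $\epsilon(t)$ and $c_S(t)$ be positive and continuous, and assume Eqs.~(\ref{ic}) and (\ref{hor}). Suppose that $\Pz(k)\ge A$ for $k_1\le k\le k_2$, with $R\ge100$. Define}
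\begin{equation}
\Omega(t)=\epsilon AM_P^2\,a/k_2 .
\end{equation}
\textit{Then there is a time $t_*\in[t_a,t_f]$ at which either}
\begin{equation}\label{I}
\Delta_p\ge\frac{\epsilon\sqrt A\,R^2}{10}\quad\text{and}\quad\omega_2\ge\frac{\epsilon R^2H}{5},
\end{equation}
\textit{or}
\begin{equation}\label{II}
\omega_2\ge\Omega .
\end{equation}
\textit{If also $\Pz\le2A$ on the band, then in the second case}
\begin{equation}\label{III}
\Delta_p\ge\frac{\sqrt A}{300}\frac{\Omega}{H}
\end{equation}
\textit{holds at $t_*$ as well.}

The idea of the proof is that the spectral density of the string (\ref{mode}) is proportional to $1/\Pz$. A strongly amplified band is then almost a spectral gap, and a wide gap forces $\mu$ to have a narrow spike.

Throughout the proof we use
\begin{equation}
W=\int_{\chi_a}^{\chi_f}\mu\,d\chi,\qquad u(\chi)=\frac1W\int_{\chi_a}^{\chi}\mu\,d\chi,\qquad r=\frac{\lambda}{\Lambda}.
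\end{equation}
Because $\psi(\chi,\Lambda)$ has no zero between $\chi_a$ and $\chi_f$, $\Lambda$ is the lowest Dirichlet eigenvalue of Eq.~(\ref{mode}) on this interval. Thus
\begin{equation}\label{Ray}
\int_{\chi_a}^{\chi_f}\frac{f'^2}{\mu}\,d\chi\ \ge\ \Lambda\int_{\chi_a}^{\chi_f}f^2\,d\chi
\end{equation}
for every $f$ vanishing at both ends. The function $\psi_a(\lambda)\equiv\psi(\chi_a,\lambda)$ is entire of order $1/2$, its zeros are the Dirichlet eigenvalues $\lambda_j$, and $\psi_a(0)=W$. Hadamard factorization gives
\begin{equation}\label{prod}
\psi_a(\lambda)=W(1-r)\prod_{\lambda_j>\Lambda}\left(1-\frac{\lambda}{\lambda_j}\right).
\end{equation}

\textit{Step 1: a dispersion relation.} Continue the modes to complex $\lambda=z$, with $\im\sqrt z\ge0$. Set $Y=-\Pi/\zeta$, so that $Y(\chi_i)=iZ\sqrt z$, and let $U=\zeta/\zeta(\chi_f)$. For real $k$ the Wronskian gives
\begin{equation}\label{bdef}
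b(\lambda)\equiv\im Y(\chi_f)=\frac{k^3}{4\pi^2\Pz(k)},\qquad \im U=b\,\psi .
\end{equation}
Define $b_2=k_2^3/4\pi^2A$. The spectrum will enter our estimates of $b$ only through
\begin{equation}\label{bbounds}
b\le b_2r,\qquad\text{and}\qquad b\ge\tfrac12b_2r^{3/2}\ \ \text{if }\Pz\le2A,
\end{equation}
both on the band.

For $z=-\kappa^2$ we have $(-Y)'=\kappa^2-\mu Y^2$, and $-Y(\chi_i)=\kappa Z$. With Eq.~(\ref{hor}), this implies
\begin{equation}\label{Yneg}
\frac{\kappa}{\sqrt{\max\mu}}\le-Y(\chi,-\kappa^2)\le\kappa^2\chi\qquad(\kappa\ge2k_1).
\end{equation}

Since $\psi\Pi_U-U\Pi_\psi=1$, the function $G(z)=\psi_a(z)U(\chi_a,z)$ obeys
\begin{equation}\label{Ginv}
1/G=\left(-Y-\Pi_\psi/\psi\right)_{\chi_a}.
\end{equation}
Every solution of Eq.~(\ref{mode}) satisfies $[\im(-\bar\zeta\Pi)]'=|\zeta|^2\im z$. Integrating this forward for $\zeta$ and backward for $\psi$ shows that $\im G>0$ when $\im z>0$. On the negative axis $G$ is analytic and positive, and it tends to zero at $-\infty$ by Eq.~(\ref{Yneg}). It is continuous up to the cut $z\ge0$, because $\zeta(\chi_f)$ does not vanish there, and $G(0)=W$.

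A function with these properties is the Stieltjes transform of $\im G/\pi$ \cite{KK}. Therefore
\begin{equation}\label{disp}
G(z)=\int_0^\infty\frac{\lambda\,d\sigma(\lambda)}{\lambda-z},\qquad
d\sigma=\frac{\psi_a^2\,b}{\pi\lambda}\,d\lambda ,
\end{equation}
with
\begin{equation}\label{sum}
\int_0^\infty d\sigma=W,\qquad G(\Lambda)=0 .
\end{equation}
The integral for $G(\Lambda)$ converges absolutely, since $\psi_a(\Lambda)=0$.

\textit{Step 2: the choice of $t_*$.} Let $\chi_*=\chi(t_*)$ maximize $\mu$ on the range $\frac14\le u\le\frac34$. Insert $f=\sin\pi u$ in Eq.~(\ref{Ray}) and use $d\chi=W\,du/\mu$. This gives
\begin{equation}
\frac{\pi^2}{2W}\ge\frac{\Lambda W}{\mu_*}\left(\frac14+\frac1{2\pi}\right),
\end{equation}
and hence
\begin{equation}\label{mustar}
\mu_*\ge0.0829\,\Lambda W^2,\qquad \omega_2(t_*)\ge0.287\,\Lambda W\dot\chi_* .
\end{equation}

\textit{Step 3: a lower bound on $W$.} We claim that
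\begin{equation}\label{Wlow}
Wb_2\le\tfrac1{20}\quad\Longrightarrow\quad k_1^2\chi_*W\ge0.7 .
\end{equation}
On the band, Eqs.~(\ref{prod}) and (\ref{bbounds}) give $d\sigma\le W^2b_2(1-r)^2dr/\pi$. The band therefore carries weight at most $W^2b_2/3\pi$. The weight above the band is controlled by $G(\Lambda)=0$:
\begin{align}
\int_\Lambda^\infty d\sigma&\le\int_\Lambda^\infty\frac{\lambda\,d\sigma}{\lambda-\Lambda}
=\int_0^\Lambda\frac{\lambda\,d\sigma}{\Lambda-\lambda}\nonumber\\
&\le\frac{W}{R^2-1}+\frac{W^2b_2}{6\pi}.
\end{align}
If $Wb_2\le1/20$, the total weight above $k_1^2$ is thus at most $W(1/9999+1/40\pi)<0.00806W$. Taking $\kappa^2=24k_1^2$ in Eq.~(\ref{disp}), we find
\begin{equation}\label{Gup}
G(-\kappa^2)\le\left(\tfrac1{25}+0.00806\right)W<\frac{W}{20.8}.
\end{equation}

On the other hand, at $z=-\kappa^2$ the term $-\Pi_\psi/\psi$ in Eq.~(\ref{Ginv}) is the minimum of $\int(f'^2/\mu+\kappa^2f^2)\,d\chi$ over functions with $f(\chi_a)=1$ and $f(\chi_f)=0$. The trial function $f=\max(1-4u,0)$ vanishes beyond $\chi_*$, so the minimum is at most $4/W+\kappa^2(\chi_*-\chi_a)$. Adding Eq.~(\ref{Yneg}) gives
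\begin{equation}
1/G(-\kappa^2)\le4/W+24k_1^2\chi_* .
\end{equation}
Comparison with Eq.~(\ref{Gup}) proves Eq.~(\ref{Wlow}).

\textit{Step 4: the momentum of the modes at $t_*$.} For $k_2/100\le k\le k_2/2$, so that $r\le1/4$, decompose
\begin{equation}
U=V+m\psi,\qquad m=G(\lambda)/\psi_a^2,\qquad \im m=b .
\end{equation}
Here $V$ is the real solution with $V(\chi_a)=0$ and $V(\chi_f)=1$. Since $\lambda<\Lambda$, both $V$ and $\psi$ are positive inside the interval. As $dV/du=W\Pi_V$ decreases, $V$ is concave in $u$, so $V\ge u$.

Fix an interior point $\chi$ and let
\begin{equation}
E=\int_{\chi_a}^\chi\frac{V'^2}{\mu}\,d\chi=V\Pi_V+\lambda\int_{\chi_a}^\chi V^2d\chi .
\end{equation}
Apply Eq.~(\ref{Ray}) to the function which equals $V$ up to $\chi$ and then falls to zero linearly in $u$. The result is $\Lambda\int_{\chi_a}^\chi V^2d\chi\le E+V^2/[(1-u)W]$. The Cauchy-Schwarz inequality gives $E\ge V^2/(uW)$. Combining these relations, and repeating the argument for $\psi$ from the other end, we obtain
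\begin{equation}
\frac{W\Pi_V}{V}\ge\frac{1-u-r}{u(1-u)},\qquad
-\frac{W\Pi_\psi}{\psi}\ge\frac{u-r}{u(1-u)} .
\end{equation}
Moreover $\Pi_\psi\ge-1$, because $\Pi_\psi$ decreases to that value. At $\chi_*$ we conclude that
\begin{equation}\label{PiV}
W\Pi_V\ge1-4r,\qquad -1\le\Pi_\psi\le0 .
\end{equation}

Only a positive $\re m$ can now cancel $\Pi_V$, so we bound $\re m$ from above. Subtracting $G(\Lambda)=0$ from Eq.~(\ref{disp}) gives the principal value
\begin{equation}
\re G(\lambda)=(\Lambda-\lambda)\,{\rm PV}\!\int_0^\infty\frac{\ell\,d\sigma(\ell)}{(\ell-\lambda)(\Lambda-\ell)} .
\end{equation}
The ranges $\ell<k_1^2$ and $\ell>\Lambda$ contribute negatively, and we drop them. By Eq.~(\ref{prod}), the factor $\psi_a(\ell)/(\Lambda-\ell)$ is positive and decreasing on the band. Replacing it with its value at $\ell=\lambda$ therefore increases the integrand on both sides of the pole. With $\xi=\ell/\Lambda$,
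\begin{equation}
\re m\le\frac{b_2}{\pi(1-r)}\,{\rm PV}\!\int\frac{\xi\,w(\xi)}{\xi-r}\,d\xi ,
\end{equation}
where $w=(1-\xi)b/(b_2\xi)$ on the band and $w=0$ elsewhere.

Equation (\ref{bbounds}) gives $0\le w\le1-\xi$, so $\int w\le1/2$ and $\int w^2\le1/3$. Writing $\xi/(\xi-r)=1+r/(\xi-r)$, we find
\begin{equation}
\re m\le h\equiv\tfrac43b_2\left[\tfrac1{2\pi}+r|\tilde w(r)|\right],
\end{equation}
where $\tilde w$ is the Hilbert transform of $w$. Introduce the norm
\begin{equation}
\|F\|^2=\int_{k_2/100}^{k_2/2}|F|^2\frac{dk}{k}=\int_{10^{-4}}^{1/4}|F|^2\frac{dr}{2r}.
\end{equation}
The Hilbert transform preserves $\int w^2$, so $\|r\tilde w\|^2\le1/24$ and
\begin{equation}\label{hnorm}
\|h\|\le\frac43b_2\left[\frac{\sqrt{\ln50}}{2\pi}+\frac1{\sqrt{24}}\right]<0.692\,b_2 .
\end{equation}

At $\chi_*$ we have $\Pi_V\le\re\Pi_U+h|\Pi_\psi|$ and $|\im\Pi_U|=b|\Pi_\psi|$. Together with Eq.~(\ref{PiV}), these give two inequalities:
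\begin{align}
1-4r&\le W|\Pi_U|+Wh,\label{P1}\\
1-4r&\le W|\Pi_U|\sqrt{1+h^2/b^2}.\label{P2}
\end{align}

\textit{Step 5: the two cases.} Since $\dot U=\dot\chi\mu\Pi_U$, Eqs.~(\ref{Dp}) and (\ref{mustar}) imply that at $t_*$
\begin{equation}\label{master}
\Delta_p\ge0.0829\sqrt A\;\frac{\Lambda W\dot\chi}{H}\;W\|\Pi_U\| .
\end{equation}

Suppose first that $Wb_2\le1/20$. Equations (\ref{clock}) and (\ref{Wlow}) give $\Lambda W\dot\chi/H\ge0.7\epsilon R^2$. Direct integration gives $\|1-4r\|>1.77$, so Eqs.~(\ref{hnorm}) and (\ref{P1}) give $W\|\Pi_U\|\ge1.735$. Inserting these bounds in Eqs.~(\ref{mustar}) and (\ref{master}) proves Eq.~(\ref{I}).

Suppose instead that $Wb_2>1/20$. Then
\begin{equation}
\Lambda W\dot\chi>\frac{\Lambda\dot\chi}{20b_2}=\frac{2\pi^2}{5}\,\Omega ,
\end{equation}
and Eq.~(\ref{mustar}) proves Eq.~(\ref{II}). If $\Pz\le2A$, we may replace $b$ in Eq.~(\ref{P2}) by its lower bound $b_-=b_2r^{3/2}/2$. Multiply by $b_-$, integrate over $dr/2r$, and use the Cauchy-Schwarz inequality:
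\begin{equation}
0.00833\,b_2\le W\|\Pi_U\|\left(\|b_-\|^2+\|h\|^2\right)^{1/2}.
\end{equation}
Since $\|b_-\|^2\le b_2^2/1536$, the last factor is below $0.7b_2$. Thus $W\|\Pi_U\|\ge0.0119$, and Eq.~(\ref{master}) proves Eq.~(\ref{III}). This completes the proof.

\subsection{Consequences for the horizon problem}

Now let the expansion be non-accelerating up to BBN, so that $\epsilon\ge1$. On the band (\ref{band}) the observed power law lies between $2.0\times10^{-9}$ and $2.6\times10^{-9}$. We take $A=1.6\times10^{-9}$, which leaves room for deviations of about twenty percent in either direction.

The first alternative, Eq.~(\ref{I}), then gives $\Delta_p\ge4$, and any $R\ge500$ would give $\Delta_p\ge1$. This happens at a time when $c_S\ge\epsilon R^2aH/5k_2\gg1$, so the discussion below Eq.~(\ref{Dp}) applies. A perturbative model must therefore realize the second alternative. Since $a$ and $1/H$ both increase, Eqs.~(\ref{II}) and (\ref{III}) require
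\begin{align}
\omega_2(t_*)&\ge AM_P^2\,\frac{a_i}{k_2},\label{wbound}\\
H_i&>\frac{A^{3/2}}{300}M_P^2\,\frac{a_i}{k_2}.\label{Hbound}
\end{align}
The history enters these bounds only through the initial wavelength $a_i/k_2$. In terms of the mean equation of state,
\begin{equation}
\bar\epsilon=\frac{\ln(H_i/H_{BBN})}{\ln(a_{BBN}/a_i)},
\end{equation}
Eq.~(\ref{BBN}) and the condition $H_i\le M_P$ give
\begin{equation}\label{len}
\log_{10}(M_Pa_i/k_2)\ge46.9-41.5/\bar\epsilon .
\end{equation}

Equation (\ref{Hbound}) requires the left-hand side to be below $15.7$. A sub-Planckian Hubble rate alone thus excludes every perturbative model with $\bar\epsilon\ge1.34$. This covers all histories with nonnegative pressure. It also covers arbitrarily large $\epsilon$, for which Ref.~\cite{LK} needed a separate condition on the pressure. For $\bar\epsilon=2$, Eq.~(\ref{Hbound}) demands $H_i\gtrsim10^7M_P$.

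If the frequency $\omega_2$ must also be sub-Planckian after freeze-out, Eq.~(\ref{wbound}) requires the left-hand side of Eq.~(\ref{len}) to be below $8.8$. This excludes
\begin{equation}
\bar\epsilon\ge1.1 .
\end{equation}
Even in the remaining window the scales are high. Since $aH$ does not increase, Eq.~(\ref{II}) gives
\begin{equation}\label{window}
\omega_2H\ge AM_P^2\,\frac{(aH)_{BBN}}{k_2}\simeq4\times10^{-4}M_P^2
\end{equation}
at $t_*$. Either $\omega_2$ or $H$ is then at least about $0.02M_P$.

Both lower bounds on $\Delta_p$ have the right scaling, although their constants are not optimal. For Eq.~(\ref{I}), take the model of Sec.~\ref{spike} with $n_s=1$, fix $\gamma$ and $\eta$, and set aside the BBN constraint. During the spike $\omega_2/\Omega\propto1/\chi_s$, and at other times after $t_a$ it is at most of order $\mathcal P_0(k_2)/A\ll1$. For a late enough spike, Eq.~(\ref{II}) therefore fails at any given $R$. Meanwhile Eq.~(\ref{Dspike}) grows only as $R^2\sqrt{\ln R}$, so the exponent $2$ cannot be increased.

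For Eq.~(\ref{III}), take any background and choose
\begin{equation}
\mu=(4\pi^2A)^{-2}(\chi-\chi_0)^{-4},
\end{equation}
with $\chi_0$ just below $\chi_i$. This is a sudden drop in $c_S$, of the kind considered in Refs.~\cite{MN,AM}. The modes are $\zeta_k\propto(1+iky)e^{-iky}$ with $1/|y|=4\pi^2A(\chi-\chi_0)$. They give $\Pz=A$ and
\begin{equation}
\Delta_p\simeq4\pi^2|k_2y|^3\sqrt A\;\Omega/H .
\end{equation}
In particular, take $\epsilon=1$ until BBN, $H_i=0.1M_P$, and $A=2.1\times10^{-9}$. Then $\Delta_p\lesssim0.01$ after $t_a$, and the Hubble rate, the pressure and the freeze-out length are all in the classical regime. The frequency $\omega_2(t_a)$ is super-Planckian, however. Some window near $\bar\epsilon=1$ is thus unavoidable if one limits $H$ but not the frequency.

\section{Thermal boundary conditions}\label{sec4}

Tachyacoustic perturbations may also have a thermal origin \cite{Magueijo,AA}. Reference~\cite{LK} ruled out this case for $\epsilon=2$ and constant $s$. Our derivation extends to it for any history.

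Let the modes be in equilibrium at temperature $T_i$ at the time $t_i$. The variance of each mode is multiplied by
\begin{equation}
g_k=\coth\left(\frac{c_{S,i}k}{2a_iT_i}\right),
\end{equation}
and the mode functions are unchanged. Equation (\ref{Dp}) still holds, with $\Pz$ now the thermal spectrum, while Eq.~(\ref{bdef}) becomes $b=g_kk^3/4\pi^2\Pz$. The function $g_k$ decreases with $k$, and $kg_k$ increases. Both inequalities (\ref{bbounds}) therefore remain true if $b_2$ is multiplied by $g_{k_2}$. The theorem follows as before, with the single replacement
\begin{equation}
\Omega\ \to\ \Omega/g_{k_2}.
\end{equation}

For $\epsilon_i\ge1$, the inequality $\coth x\le1+1/x$ and Eq.~(\ref{hor}) give $g_{k_2}\le1+2T_i/(RH_i)$. The bound (\ref{Hbound}) for a perturbative model becomes
\begin{equation}\label{Tbound}
H_i+\frac{2T_i}{R}>\frac{A^{3/2}}{300}M_P^2\,\frac{a_i}{k_2}.
\end{equation}
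If both $H_i$ and $T_i$ are sub-Planckian, $\bar\epsilon\ge1.34$ is again excluded. For $\bar\epsilon=2$ and $H_i<M_P$, one needs $T_i\gtrsim10^{13}M_P$.

Equation (\ref{Tbound}) applies to rapid transitions which are not power laws, such as the critical model of Ref.~\cite{AM}. The temperature in it is the Einstein-frame temperature of the sound waves. We make no claim about bimetric theories in which the cutoff is imposed in a different frame.

\section{Conclusions}\label{sec5}

We have studied tachyacoustic cosmology without assuming power-law evolution. At the level of linear perturbations on a sub-Planckian background, the no-go result of Ref.~\cite{LK} does not generalize, and Sec.~\ref{spike} gives an explicit counterexample. A no-go result returns once the fluctuations are required to be small. For any history, a vacuum spectrum $\Pz\ge A$ on a band with $k_2\ge100k_1$ implies that, at some time after freeze-out,
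\begin{equation}
\Delta_p\ge\frac{\epsilon\sqrt A}{10}\left(\frac{k_2}{k_1}\right)^2
\quad\text{or}\quad
\frac{c_Sk_2}{a}\ge\epsilon AM_P^2\frac{a}{k_2}.
\end{equation}
This is a general limit on mode production of the kind anticipated in Ref.~\cite{JK}. For the observed power law, it excludes all perturbative, decelerating vacuum models with sub-Planckian Hubble rate and frequency and with $\bar\epsilon\ge1.1$. If only the Hubble rate and the initial temperature are limited, it excludes vacuum and thermal models with $\bar\epsilon\ge1.34$.

The analysis has three limitations. First, it does not close the window $1\le\bar\epsilon<1.1$, where Ref.~\cite{LK} excludes power laws and we obtain only Eq.~(\ref{window}). Second, we assume that $\Pz\ge A$ at every $k$ in the band. This is part of what is usually meant by near scale invariance, but the data constrain only averages over $k$. Our theorem does not cover a spectrum with deep dips too narrow to be resolved. Third, we assume a single degree of freedom with the k-essence quadratic action, so spectator fields and modified gravity are outside our scope. Whether a perturbative, sub-Planckian model exists in one of these cases remains open here.

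\end{document}
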